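# Completeness of Spherical Atoms in Effective Medium Tight-Binding Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Effective medium tight-binding theory builds the electron density and the effective potential from spherical functions centred on the atoms. It is proved here that in a cubic crystal with thermal displacements, however small, the error of this shape approximation can be removed. With high probability, every density and potential with wave numbers below $K$ is exactly a superposition of spherical functions of range $O(K^2\log KL)$, where $L$ is the side of the box. A range of order $K^2$ is necessary for every arrangement of the atoms. If the electrostatic potential is bounded, neutral spherical atoms of radius $R$ reproduce the plane-wave Kohn–Sham energy per atom with an error that decays as $\exp(-cR/K^2)$, up to a polynomial factor and independently of $L$. The electrostatic energy is then exactly a pair potential of finite range. No band gap or weak-coupling assumption is needed. In the perfect diamond structure, by contrast, an error remains at every range.

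**Descriptors:** Harris functional, optimized densities, pair potentials, overlapping muffin tins, spherical means.

## Preface

All results are analytical, and no computations are reported. Three published theorems, due to Lieb, to Wunsch, and to Egidi and Veselić, are stated where they are used. The rest is proved in the text.

## 1 Introduction

The model of Stokbro [1,2] writes the total energy as a reference energy, a pair-potential term and a one-electron term. It starts from the Harris–Foulkes functional [3,4], evaluated on a superposition of optimized spherical densities [5], and it uses spherical potentials in the one-electron problem. Its accuracy was established by tests on aluminium and silicon. The theory does not say how accurate spherical atoms can be made, or at what range.

Several later works bear on this question.

- Zwierzycki and Andersen [6] fit the full potential by overlapping spherical wells. They find numerically for silicon that the fit improves with the radius.
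- Theophilou [7] and Nagy [8] show that the spherical averages of a ground-state density about the nuclei determine the external potential, within a class of nuclear potentials. This is a uniqueness statement and gives no approximation bound.
- Agranovsky and Quinto [9] relate the completeness of radial functions to the injectivity of spherical means, and classify the exceptional sets of centres in the plane. They give no range or rate.
- Random sampling theorems [10] recover band-limited functions from point values, but need of order $K^3$ points per unit volume. In a solid the density of centres is fixed while $K$ is large.

To my knowledge there is no earlier convergence theorem for spherical superpositions on the atoms of a solid. We prove one, determine the necessary range up to a logarithm, and obtain a total-energy functional of the pair-potential form of [1] with an exponentially small error. The mechanism is that a function missed by all spherical atoms generates a wave that vanishes at every nucleus. A perfect lattice can support such waves, but a vibrating lattice does not.

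The radial functions in this work vary from atom to atom, and the one-electron energy is evaluated in the full plane-wave basis. The further approximations in [1], namely one fixed density per element and a minimal LMTO basis, are not estimated.

Chapter 2 defines the functional. Chapters 3 and 4 prove the representation and energy theorems under one condition on the atomic positions. Chapter 5 verifies that condition, and Chapter 6 applies the results.

## 2 The energy functional

### 2.1 Notation

The box is $\Lambda=\mathbb R^3/L\mathbb Z^3$. It contains centres $x_1,\dots,x_N$, with number density $\rho=N/L^3$. We always assume that no ball of unit radius contains more than $M_0$ centres. Unless stated otherwise, $K\ge1$ and $4\le R\le L/4$.

We write $\|\cdot\|$ for the norm of $L^2(\Lambda)$, and $\|f\|_{\rm rms}=L^{-3/2}\|f\|$. The space $\mathcal B_K$ consists of the real trigonometric polynomials with wave vectors $|G|\le K$, and $P_K$ is the projection onto it. In a sum $\sum_i\phi_i$, the function $\phi_i$ is radial about $x_i$ and is continued periodically.

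The constants $C,c>0$ may depend on $M_0$, on the exchange-correlation function and on the parameters of the ensemble. They do not depend on $L$, $K$ or $R$.

### 2.2 The Kohn–Sham energy

The orbitals are expanded in plane waves with $|G|\le K/2$. Ion $i$ has a bounded radial charge $z_i$ supported in a unit ball, and $z=\sum_iz_i$. A centre with $z_i=0$ is an empty sphere. A density matrix satisfies $0\le\Gamma\le2$ and $\operatorname{tr}\Gamma=\int z$. Counting plane waves shows that its density obeys

$$n_\Gamma\in\mathcal B_K,\qquad 0\le n_\Gamma\le K^3. \tag{1}$$

Let $T$ be the kinetic energy plus the short-range part of the pseudopotentials. Let $\mathcal V=4\pi(-\nabla^2)^{-1}$, with the $G=0$ component dropped, and put $D(f)=\frac12\langle f,\mathcal Vf\rangle$. We assume $e_{xc}\in C^1(\mathbb R)$, $e_{xc}(0)=0$ and $|e_{xc}'(t)|\le C(1+|t|)$. This covers the local-density approximation, extended evenly to negative arguments.

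The Harris–Foulkes functional is

$$E[n,v]=E_{\rm 1el}[v]-\int nv+D(n-z)+\int e_{xc}(n),\qquad E_{\rm 1el}[v]=\min_\Gamma\operatorname{tr}\,(T+v)\Gamma. \tag{2}$$

A fixed ion–ion pair correction is omitted. A self-consistent solution is a density $n_*$ that comes from a minimizer in $E_{\rm 1el}[v_*]$, where

$$V_*=\mathcal V(n_*-z),\qquad v_*=V_*+e_{xc}'(n_*).$$

Its Kohn–Sham energy is $E_*=E[n_*,v_*]$. The ground state is one such solution.

### 2.3 The pair potential

Suppose that $n=\sum_in_i$ and $v=\sum_iv_i$, where $n_i$ and $v_i$ are radial and vanish beyond the radius $2R$. Suppose also that each atom is neutral, $\int n_i=\int z_i$. By Newton's theorem the electrostatic potential of each atom vanishes outside its sphere. Hence, exactly,

$$-\int nv+D(n-z)=\sum_{i,j}\Phi_{ij}(|x_i-x_j|),\qquad \Phi_{ij}(r)=0\ \text{ for } r\ge4R. \tag{3}$$

The sum includes $i=j$ and periodic images.

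### 2.4 The error of the functional

**Lemma 1.** Put $b=K^3+\|V_*\|_\infty$. Let $n-z$ be neutral, and suppose that

$$\|n-n_*\|_{\rm rms},\quad \|\mathcal V(n-n_*)\|_{\rm rms},\quad \|P_K(v-v_*)\|_{\rm rms},\quad \|v\|_{\rm rms}-\|v_*\|_{\rm rms}$$

are all at most $\delta$. Then $L^{-3}|E[n,v]-E_*|\le C(b\delta+\delta^2)$.

*Proof.* By (1), $|\int n_\Gamma(v-v_*)|\le K^3\delta L^3$ for every $\Gamma$. This also bounds the change in $E_{\rm 1el}$. The other three terms of (2) satisfy

$$\int nv-\int n_*v_*=\int(n-n_*)v+\int n_*(v-v_*), \tag{4}$$

$$D(n-z)-D(n_*-z)=\int V_*(n-n_*)+D(n-n_*),$$

$$|e_{xc}(n)-e_{xc}(n_*)|\le C(K^3+|n-n_*|)\,|n-n_*|.$$

Now use the Cauchy–Schwarz inequality and $\|v_*\|_\infty\le Cb$. ∎

## 3 The potential approximation

### 3.1 Spherical averages

Let $\Pi_x$ be the orthogonal projection onto functions that are radial about $x$ and vanish beyond the radius $R$. It averages over spheres about $x$ and then truncates. Put

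$$S=\sum_i\Pi_{x_i}.$$

Each $\Pi_x$ is bounded above by the indicator function of its ball. Therefore $0\le S\le M$, where $M=CR^3\ge1$ bounds the number of centres in a ball of radius $R$.

We take the centres to be random and impose the following condition.

**Condition (A).** There are non-random functions $p_i\ge0$ such that the law of $x_i$, given $x_1,\dots,x_{i-1}$, is at least $p_i(x)\,dx$. For some $0<\alpha\le1/5$, the sum $p=\sum_ip_i$ satisfies

$$\int_\Lambda p(x)\,\langle u,\Pi_xu\rangle\,dx\ \ge\ \alpha R\,\|u\|^2\qquad\text{for all }u\in\mathcal B_{9K}. \tag{5}$$

The positions may be correlated, and some $p_i$ may vanish. Chapter 5 shows that $\alpha=c/K^2$ for a vibrating cubic crystal.

### 3.2 Exact representation

Write $P=P_{9K}$. Let $\mathcal N$ be the number of eigenvalues below $1$ of $S_0=PSP$ on $\mathcal B_{9K}$. The next lemma uses Tropp's matrix Laplace-transform method [11].

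**Lemma 2.** Under (A), $\ \mathbb E\,\mathcal N\le81(KL)^3e^{-\alpha R/2}$.

*Proof.* Lieb's theorem [12] states that $Y\mapsto\operatorname{tr}\exp(X+\log Y)$ is concave on positive definite matrices, for every symmetric $X$.

Put $A_i=P\Pi_{x_i}P$ and $\bar A_i=\int p_i(x)P\Pi_xP\,dx$. Let $\mathbb E_i$ denote expectation given $x_1,\dots,x_{i-1}$, and put $\lambda=1-e^{-1}$. Since $0\le A_i\le1$, we have $e^{-A_i}\le1-\lambda A_i$. Thus

$$\log\mathbb E_ie^{-A_i}\le\mathbb E_ie^{-A_i}-1\le-\lambda\bar A_i.$$

Let $X$ depend only on $x_1,\dots,x_{i-1}$. Jensen's inequality and the monotonicity of $\operatorname{tr}\exp$ give

$$\mathbb E_i\operatorname{tr}e^{X-A_i}\le\operatorname{tr}e^{X-\lambda\bar A_i}.$$

Apply this for $i=N,N-1,\dots,1$ and use (5). The result is

$$\mathbb E\operatorname{tr}e^{-S_0}\le e^{-\lambda\alpha R}\dim\mathcal B_{9K}.$$

Finally, $\mathcal N\le e\operatorname{tr}e^{-S_0}$, $\lambda>1/2$ and $\dim\mathcal B_{9K}\le(3KL)^3$. ∎

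Fix a radial Schwartz function $\zeta$ with $0\le\hat\zeta\le1$, such that $\hat\zeta(k)=1$ for $k\le K$ and $\hat\zeta(k)=0$ for $k\ge2K$.

**Theorem 1.** Assume (A). With probability at least $1-81(KL)^3e^{-\alpha R/2}$, the following holds simultaneously for all $f\in L^2(\Lambda)$. There are functions $\psi_i$, radial about $x_i$ and vanishing beyond the radius $R$, such that

$$\zeta*f=\sum_i\zeta*\psi_i,\qquad\sum_i\|\psi_i\|^2\le\|f\|^2. \tag{6}$$

In particular every $f\in\mathcal B_K$ is exactly a sum of radial functions. Each of them has range $R$, apart from the rapidly decaying tail of $\zeta$.

*Proof.* By Lemma 2, $S_0\ge1$ with the stated probability. Put $g=S_0^{-1}Pf$ and $\psi_i=\Pi_{x_i}g$. Then $P\sum_i\psi_i=Pf$, and convolution with $\zeta$ gives the identity. A convolution of radial functions is radial. Moreover $\sum_i\|\psi_i\|^2=\langle Pf,S_0^{-1}Pf\rangle\le\|f\|^2$. ∎

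On the same event, $\|f\|^2\le\sum_i\|\Pi_{x_i}f\|^2$ for $f\in\mathcal B_K$. The spherical averages about the nuclei therefore determine a band-limited density linearly and stably, whatever potential produced it.

### 3.3 The necessary range

The next result holds for every configuration and allows exponentially large radial functions. It is a dimension count in the spirit of Landau [13]. We write

$$\gamma(t)=3(\sin t-t\cos t)/t^3$$

for the Fourier transform of the uniform probability density on the unit ball.

**Theorem 2.** There are an absolute constant $c>0$ and a number $K_0(M_0)$ with the following property. Let $K\ge K_0$ and $1\le R\le cK^2/\rho$. Then some wave $f=\cos G\cdot x$ or $f=\sin G\cdot x$, with $|G|\le K$, satisfies

$$\Big\|f-\sum_i\phi_i\Big\|\ge\tfrac12\|f\|$$

for all radial $\phi_i$ that vanish beyond the radius $R$ and obey $\|\phi_i\|_1\le e^{KR}$.

*Proof.* Let $m_{il}=\int\phi_i\,|x-x_i|^{2l}dx$, so that $|m_{il}|\le R^{2l}e^{KR}$. Expanding $\sin(kr)/kr$ in the Fourier transform of $\phi_i$ gives

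$$P_K\sum_i\phi_i=\sum_{l\ge0}\frac{(\nabla^2)^l}{(2l+1)!}\,P_K\sum_im_{il}\,\delta_{x_i}. \tag{7}$$

Put $J=\lceil4KR\rceil$. The terms with $l<J$ lie in a subspace $\mathcal F\subset\mathcal B_K$ that does not depend on the $\phi_i$. Its dimension is at most $NJ\le5\rho L^3KR$.

To bound the other terms, let $g$ be the uniform probability density on the ball of radius $1/K$. Then $\hat g(k)=\gamma(k/K)\ge9/10$ for $k\le K$, and at most $M_0$ of the translates $g(\cdot-x_i)$ overlap at a point. For any numbers $c_i$,

$$\Big\|P_K\sum_ic_i\delta_{x_i}\Big\|\le\tfrac{10}9\Big\|\sum_ic_i\,g(\cdot-x_i)\Big\|\le CK^{3/2}L^{3/2}\max_i|c_i|.$$

For $l\ge J$ we have $(KR)^{2l}/(2l+1)!\le(eKR/2l)^{2l}\le e^{-2l}$. The tail of (7) therefore has norm at most $CK^{3/2}e^{-7KR}L^{3/2}$. This is below $L^{3/2}/10$ when $K\ge K_0$.

Counting the wave vectors in an inscribed cube gives $\dim\mathcal B_K\ge(KL/11)^3$. For small $c$ this is at least $2\dim\mathcal F$. The squared projections onto $\mathcal F$ of an orthonormal basis of $\mathcal B_K$ sum to $\dim\mathcal F$. Hence some cosine or sine $f$ has distance at least $\|f\|/\sqrt2$ from $\mathcal F$. Since $\|f\|^2\ge L^3/2$, subtracting the tail leaves at least $\|f\|/2$. ∎

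## 4 Parametrization

Theorem 1 inverts a global matrix, and its range grows with $\log L$. We now construct the radial functions locally, with a strictly finite range that is independent of $L$.

### 4.1 Two filters

Put $s=\lfloor KR/4\rfloor$ and $q=(4/5)^s$. Define

$$B_s(y)=\sum_{l=s}^{2s-1}\binom{2s-1}{l}y^l(1-y)^{2s-1-l}.$$

This is the probability of a majority of successes in $2s-1$ trials. On $[0,1]$ it satisfies $0\le B_s\le1$, $B_s(y)\le(4y)^s$ and $1-B_s(y)=B_s(1-y)$.

For $\kappa\ge K$, define a radial kernel $\eta_\kappa$ by

$$\hat\eta_\kappa(k)=B_s\big(\gamma(k/\kappa)^2\big).$$

The function $\gamma(k/\kappa)^2$ is the transform of a density supported in the ball of radius $2/\kappa$. Hence $\eta_\kappa$ vanishes beyond the radius $R$. We have $1-\gamma(t)^2\le t^2/5$ for all $t$, and $\gamma(t)^2\le10/t^4$ for $t\ge3$. With $t=k/\kappa$, it follows that $0\le\hat\eta_\kappa\le1$ and

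$$1-\hat\eta_\kappa\le q\,t^2\quad(t\le1),\qquad\hat\eta_\kappa\le(40/t^4)^s\quad(t\ge3). \tag{8}$$

Let $\eta$ denote convolution with $\eta_K$, and let $h$ be the identity minus convolution with $\eta_{3K}$. Put $Q=(1-\nabla^2/K^2)\eta$. Then $0\le h\le1$, and $h\ge1/2$ at wave numbers above $9K$. Treating $k\le3K$ and $k\ge3K$ separately in (8) gives

$$\|Q\|\le10,\qquad\|Qh\|\le10q,\qquad\|Q\|_{\rm HS}^2\le C(KL)^3, \tag{9}$$

where HS denotes the Hilbert–Schmidt norm.

### 4.2 The radial functions

Put

$$H=\tfrac12(S/M+h),\qquad m=\lceil3M\alpha R\rceil\le CR^4.$$

Then $0\le H\le1$. Define

$$Y=\sum_{l=0}^{m-1}(1-H)^l,\qquad\phi_i[f]=\frac1{2M}\,\eta\,\Pi_{x_i}Yf,\qquad\mathcal Rf=\sum_i\phi_i[f]. \tag{10}$$

The function $\phi_i[f]$ is radial about $x_i$, belongs to the Sobolev space $H^2$, and vanishes beyond the radius $2R$.

The operator $H$ couples only points within a distance $2R$. Thus $\phi_i[f]$ depends only on the centres and the values of $f$ within a distance $CR^5$ of $x_i$. Two atoms for which these data agree up to a rigid motion receive the same radial function. Locality and $\|Y\|\le m$ also show that $\|\phi_i[f]\|_1$ is at most $\|f\|_\infty$ times a polynomial in $R$.

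We measure the error by

$$\varepsilon=q+\sup_{\|f\|_\infty\le1}\big\|(1-\nabla^2/K^2)(\mathcal Rf-\eta f)\big\|_{\rm rms}.$$

The supremum is taken after the centres are drawn, so $f$ may depend on them. This is essential, since the self-consistent potential does.

**Theorem 3.** Under (A), $\ \mathbb E\,\varepsilon^2\le CK^3R^{15}e^{-\alpha R/2}$.

*Proof.* Put $W=(1-H)^m$, so that $1=HY+W$. Then

$$(1-\nabla^2/K^2)(\eta f-\mathcal Rf)=\tfrac12QhYf+QWf. \tag{11}$$

By (9), the first term on the right has rms norm at most $5mq\|f\|_\infty$.

For the second term we count the small eigenvalues of $H$. Let $\mathcal E$ be the span of the eigenvectors of $S_0$ with eigenvalue below $1$. Take $u\perp\mathcal E$, and write $u_0=Pu$ and $u_1=u-u_0$. Then

$$\|u_0\|^2\le\langle u_0,Su_0\rangle\le2\langle u,Su\rangle+2M\|u_1\|^2,\qquad\|u_1\|^2\le2\langle u,hu\rangle.$$

Together these give $\|u\|^2\le12M\langle u,Hu\rangle$. The spectral subspace of $H$ below $1/(12M)$ therefore has dimension at most $\mathcal N$. On its complement, $W^2\le e^{-m/6M}\le e^{-\alpha R/2}$. Splitting the Hilbert–Schmidt norm between the two subspaces gives

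$$\|QW\|_{\rm HS}^2\le100\,\mathcal N+C(KL)^3e^{-\alpha R/2}. \tag{12}$$

The kernel $QW(x,y)$ vanishes when the distance from $x$ to $y$ exceeds $(2m+1)R$. The Cauchy–Schwarz inequality in $y$ yields

$$\|QWf\|^2\le C(mR)^3\|f\|_\infty^2\,\|QW\|_{\rm HS}^2. \tag{13}$$

Combining (11)–(13) with Lemma 2 and $m\le CR^4$, we obtain

$$\mathbb E\,\varepsilon^2\le CK^3R^{15}e^{-\alpha R/2}+CR^8q^2.$$

Finally, $q^2\le2e^{-KR/10}\le2e^{-\alpha R/2}$. ∎

### 4.3 The total energy

A direct fit of the density would leave small net charges, which interact at long range. We instead fit the electrostatic potential and take its Laplacian:

$$n_i=\eta z_i-\frac1{4\pi}\nabla^2\phi_i[V_*],\qquad v_i=\phi_i[v_*]. \tag{14}$$

These functions are radial and vanish beyond the radius $2R$. Since $\hat\eta_K(0)=1$, every atom is exactly neutral. Thus (3) applies to $n=\sum_in_i$ and $v=\sum_iv_i$.

**Theorem 4.** Assume (A).

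(i) On the event of Theorem 1, every self-consistent solution admits neutral spherical atoms and spherical wells with $n=n_*$ and $E[n,v]=E_*$. They have range $R$, apart from the tail of $\zeta$.

(ii) For every self-consistent solution, the choice (14) gives

$$L^{-3}|E[n,v]-E_*|\le CK^4b^2(\varepsilon+\varepsilon^2). \tag{15}$$

In particular, if $\|V_*\|_\infty\le B$ throughout the ensemble, then

$$\mathbb E\,L^{-3}|E[n,v]-E_*|\le C(1+B)^2K^{13}R^{15}e^{-\alpha R/4}. \tag{16}$$

*Proof.* (ii) Put $r=\mathcal RV_*-\eta V_*$. Since $-\nabla^2V_*=4\pi(n_*-z)$, we have

$$n-n_*=(\eta-1)n_*-\frac1{4\pi}\nabla^2r.$$

By (1) and (8),

$$\|(\eta-1)n_*\|_{\rm rms}\le qK^3,\qquad\|\mathcal V(\eta-1)n_*\|_{\rm rms}\le4\pi qK.$$

The second bound uses the factor $t^2$ in (8), which cancels the Coulomb singularity. By the definition of $\varepsilon$, both $\|r\|_{\rm rms}$ and $K^{-2}\|\nabla^2r\|_{\rm rms}$ are at most $b\varepsilon$.

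Similarly, $\|v-\eta v_*\|_{\rm rms}\le Cb\varepsilon$ and $\|P_K(\eta-1)v_*\|_{\rm rms}\le Cbq$, while $\|\eta v_*\|\le\|v_*\|$. Lemma 1 therefore applies with $\delta=CK^2b\varepsilon$, and gives (15). Theorem 3 then gives (16).

(i) In (14), replace $\eta$ by convolution with $\zeta$, and replace $\phi_i[f]$ by the functions $\zeta*\psi_i$ of (6). Then $n=\zeta*n_*=n_*$ and $v=\zeta*v_*$. Lemma 1 applies with $\delta=0$. ∎

The exchange-correlation term can also be put into pair form. Apply (10) to the bounded function $e_{xc}(n_*)/n_*$, taken to be $e_{xc}'(0)$ where $n_*=0$, and call the resulting wells $w_j$. By the splitting (4), the pair sum $\sum_{i,j}\int n_iw_j$ differs from $\int e_{xc}(n_*)$ by no more than the error in (15), up to a constant factor. The whole energy is then a one-electron term plus a pair sum, as in [1].

### 4.4 Optimized densities

Formula (14) uses the self-consistent solution to show what spherical atoms can achieve. The argument for (i) applies to any density in $\mathcal B_K$ with the correct total charge. On that event, restricting an optimization to spherical atoms excludes no such density.

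In Hartree theory ($e_{xc}=0$), the optimization at finite range has a guarantee that requires no knowledge of $n_*$. Completing the square gives the standard identity

$$E_H[n]:=E[n,\mathcal V(n-z)]=\min_\Gamma\big\{\operatorname{tr}T\Gamma+D(n_\Gamma-z)-D(n_\Gamma-n)\big\}.$$

Thus $E_H$ is concave. Inserting the ground state gives

$$E_H[n]\le E_*-D(n_*-n). \tag{17}$$

For the density (14), Lemma 1 also applies to $v=\mathcal V(n-z)$, with the same $\delta$. The supremum of $E_H$ over neutral spherical atoms of radius $2R$ is therefore a lower bound on $E_*$, and its error satisfies (15) and (16).

## 5 Thermal ensembles

It remains to verify (5).

**Proposition 5.** Suppose that $p\ge p_0>0$ on a set $\omega$.

(a) If $\omega=\Lambda$, then (5) holds with $\alpha=\min\{1/5,\ \pi p_0/81K^2\}$.

(b) Let $\omega$ be nonempty, open and $a\mathbb Z^3$-periodic, with $L\in a\mathbb N$. Then (5) holds with $\alpha=c/K^2$ whenever $R\ge CK$. The constants depend only on $p_0$, $\omega$ and $a$.

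(c) Let $\omega$ fill at least a fraction $\theta>0$ of every cube of side $a\le L$. Then (5) holds with an $\alpha>0$ that depends only on $K$, $p_0$, $\theta$ and $a$.

*Proof.* Put $\kappa=9K$ and take $u\in\mathcal B_\kappa$. Let $w(t)$ solve $\partial_t^2w=\nabla^2w$ with $w(0)=0$ and $\partial_tw(0)=u$. Its Fourier multiplier is $\sin(kt)/k$, so $w(x,t)/t$ is the mean of $u$ over the sphere of radius $t$ about $x$. Consequently

$$\int p(x)\langle u,\Pi_xu\rangle\,dx\ \ge\ 4\pi p_0\int_0^R\|w(t)\|^2_{L^2(\omega)}\,dt. \tag{18}$$

For $\kappa\ell\ge1$ and $k\le\kappa$,

$$\int_0^\ell\frac{\sin^2kt}{k^2}\,dt=\frac{\ell}{2k^2}\Big(1-\frac{\sin2k\ell}{2k\ell}\Big)\ge\frac{\ell}{4\kappa^2}. \tag{19}$$

Indeed, the bracket is at least $1/2$ if $k\ell\ge1$, and at least $8(k\ell)^2/15$ otherwise. Equations (18) and (19) prove (a).

For (c) we use the Logvinenko–Sereda theorem on the torus, due to Egidi and Veselić [14]. For such a set $\omega$ and all $w\in\mathcal B_\kappa$, it gives $\|w\|\le C(\kappa,\theta,a)\|w\|_{L^2(\omega)}$, independently of $L$. Insert this in (18) and use (19).

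For (b) we use Wunsch's estimate [15, Theorem 2]. For a nonempty open $a\mathbb Z^3$-periodic set $\omega\subset\mathbb R^3$, it states that

$$\|y\|_{L^2(\mathbb R^3)}\le C\|(-\nabla^2-\lambda)y\|_{L^2(\mathbb R^3)}+C\|y\|_{L^2(\omega)}, \tag{20}$$

uniformly in $\lambda\in\mathbb R$. The same bound holds on $\Lambda$, with a constant independent of $L$. To see this, multiply a periodic function by a smooth cutoff, let the width of the cutoff tend to infinity, and divide by the volume.

We pass from (20) to a time integral by the argument of Burq and Zworski [16]. Choose $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Put $y(t)=\chi(t/R)w(t)$. Since $\|w(t)\|\le|t|\|u\|$ and $\|\partial_tw(t)\|\le\|u\|$, we have

$$\|(\partial_t^2-\nabla^2)y(t)\|\le C\|u\|/R.$$

Take the Fourier transform in $t$, apply (20) at each frequency, square and integrate. As $w$ is odd in $t$, (19) with $\ell=R/2$ gives

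$$\frac R{4\kappa^2}\|u\|^2\le\int\|y(t)\|^2dt\le\frac CR\|u\|^2+C\int_0^R\|w(t)\|_{L^2(\omega)}^2dt.$$

When $R\ge CK$, the first term on the right is at most half the left side. Equation (18) completes the proof. ∎

## 6 Applications

### 6.1 Crystals at finite temperature

Take a cubic crystal with sites $a_i$, such as silicon or aluminium. Give the positions the canonical weight $e^{-\beta U}$, restricted to $|x_i-a_i|<\sigma$. Assume that the forces are bounded there, $|\nabla_iU|\le F$. The potential energy $U$ may otherwise be any many-body function, and $\sigma>0$ may be arbitrarily small.

Given all the other atoms, $x_i$ has probability density at least

$$p_0=\frac{3e^{-2\beta F\sigma}}{4\pi\sigma^3}$$

on its ball. Averaging over the later atoms preserves this bound. Proposition 5(b) therefore gives (A) with $\alpha=c/K^2$. Theorems 1 and 4 have two consequences.

- A range $R=CK^2\log(KL/\epsilon)$ gives the exact density and Kohn–Sham energy with probability at least $1-\epsilon$.
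- A range $R=CK^2\log\big(K(1+B)/\epsilon\big)$ gives a mean energy error per atom below $\epsilon$, in every box with $L\ge4R$.

Here $0<\epsilon\le1/2$. By Theorem 2, the power $K^2$ in the representation of densities cannot be lowered.

If the sites form an amorphous network or a dislocated crystal without large voids, Proposition 5(c) applies instead. The convergence is still exponential in $R$.

For an arbitrary fixed configuration, including a surface, place one empty sphere uniformly and independently in each cube of a grid. Proposition 5(a) then gives $\alpha=c/K^2$, with no assumption on how the atoms are distributed.

### 6.2 Overlapping muffin-tin fits

Consider the least-squares fit of [6] in the vibrating crystal. Let $\|f\|_\infty\le1$ and $\|(-\nabla^2)^{\tau/2}f\|_{\rm rms}\le1$ for some $\tau>0$. By (8), $\|f-\eta f\|_{\rm rms}\le K^{-\tau}+q$. Apply Theorem 3 with $K^2=c'R/\log R$, where $c'$ is small. For large $R$, the mean rms error of the best fit of radius $2R$ is then at most

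$$C_\tau(\log R/R)^{\tau/2}.$$

Conversely, apply Theorem 2 with $K^2$ proportional to $R$, and multiply the resulting wave by $K^{-\tau}$. This gives a function in the same class with error at least $c_\tau R^{-\tau/2}$, for all wells whose size is polynomial in $R$. The rate is thus determined up to a logarithm.

### 6.3 The perfect diamond structure

Some disorder is necessary. In the diamond structure with lattice constant $a$, put

$$u(x,y,z)=\sin\frac{4\pi x}a\,\sin\frac{4\pi y}a\,\sin\frac{4\pi z}a.$$

This wave has $k^2=48\pi^2/a^2$ and $\|u\|^2=L^3/8$. It vanishes at all atoms and all tetrahedral interstitial sites, because their coordinates are multiples of $a/4$.

For every integrable radial function, $\int u\,\phi_i=\hat\phi_i(k)\,u(x_i)=0$. No superposition of any range has a component along $u$. This is the classical absence of the (222) reflection for spherical atoms.

Put $F_{222}=a^3L^{-3}\int n_*u$, which is the magnitude of that reflection up to sign. Keeping only the component along $u$ in (17), and using $N=8L^3/a^3$, gives in Hartree theory

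$$\frac{E_*-E_H[n]}N\ \ge\ \frac{2\pi}{Nk^2}\,\frac{\langle n_*,u\rangle^2}{\|u\|^2}=\frac{F_{222}^2}{24\pi a}.$$

Whenever $F_{222}\ne0$, this error survives every choice of spherical atoms, even with the usual empty spheres. For the vibrating crystal of Section 6.1, the error tends to zero.

## 7 Conclusion

Spherical atoms can represent the density and potential of a thermally disordered solid completely. For a vibrating cubic crystal the necessary range is $K^2$, up to a logarithm. Beyond that range, a functional made of a one-electron energy and a finite-range pair potential converges exponentially to the plane-wave Kohn–Sham energy. The rate is independent of the system size when the electrostatic potential is bounded.

The result does not by itself give a faster program. The radial functions depend on their surroundings, the constants have not been optimized, and the radii are far larger than those used in [1] or [6]. Theorem 2 shows that such radii are unavoidable if all band-limited densities are to be represented. Whether the logarithm can be removed is left open.
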